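\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{thmIntr}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem*{remIntr}{Remark}

\newcommand{\A}{{\mathbb A}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\G}{{\mathbb G}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\mS}{{\mathbb S}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sP}{{\mathcal P}}
\newcommand{\SH}{\mathcal{SH}}
\newcommand{\Sm}{{\mathbf{Sm}}}
\newcommand{\uW}{\underline{W}}
\newcommand{\spl}{{\mathrm{sp}}}
\newcommand{\sHom}{{\mathcal{H}om}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Spec}{\operatorname{Spec}}
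\newcommand{\id}{\operatorname{id}}

\begin{document}

\title{Idempotents and the $\eta$-inverted sphere spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ananyevskiy, Levine and Panin used the stable operations and cooperations of
Witt theory to obtain a motivic form of Serre's finiteness theorem:
\begin{thmIntr}
Over any field $k$, the sheaves $\pi^{\A^1}_n(\mS^-_k)_*$ with $n>0$ are torsion.
\end{thmIntr}
We deduce this directly from Morel's theorems on the homotopy sheaves in
degrees $n\le0$. The rational Witt sheaf is spanned by idempotents, and lifting
them makes $\mS^-_\Q$ a retract of its zeroth truncation. The description of
$\SH(k)^-_\Q$ by Witt motives follows.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

By Serre's finiteness theorem \cite{Serre}, the rationalized sphere spectrum is
the Eilenberg-MacLane spectrum $H\Q$. For the motivic sphere spectrum
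$\mS=\mS_k$ over a field $k$, the stable stems are replaced by the graded
sheaves $\pi^{\A^1}_n(\mS)_*=\oplus_q\pi^{\A^1}_{n+q,q}(\mS)$, which Morel
determined for $n\le0$. Once $2$ is inverted, $\mS$ splits as
$\mS^+\oplus\mS^-$, where $\mS^-=\mS[1/2,\eta^{-1}]$ and $\eta$ is the Hopf map.
The spectrum $\mS^+_\Q$ is rational motivic cohomology \cite{CD}.
Ananyevskiy-Levine-Panin \cite{ALP} identified the other summand with the
Eilenberg-MacLane spectrum $EM(W_\Q)$ of the rational Witt sheaf $\uW_\Q$:

\begin{thmIntr}
Over any field $k$ one has $\mS^-_\Q\cong EM(W_\Q)$. In particular, the sheaves
$\pi^{\A^1}_n(\mS^-_k)_*$ with $n>0$ are torsion.
\end{thmIntr}

This note gives a short proof. The rational Witt ring of a field is spanned by
idempotents, because $\langle a\rangle^2=1$. Idempotents lift uniquely from
$\pi_0$ to a commutative ring spectrum, so there is a unit-preserving map from
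$\uW_\Q$ back to the sheaf of spectra underlying $\mS^-_\Q$. In the minus part
the point $-1$ identifies $\G_m$ with $S^0$, so this map comes from a map of
motivic spectra. The composite
\[
\mS^-_\Q\to EM(W_\Q)\to\mS^-_\Q
\]
is an endomorphism of the unit object which fixes $1$. It is therefore the
identity, and the theorem follows.

\begin{remIntr}
The ingredients are not new. The use of the point $-1$ to dispose of
$\G_m$-stabilization (Lemma~\ref{lem:periodic}) is due to Bachmann \cite{Bac18}.
The lifting of idempotents (Lemma~\ref{lem:lift}) is an elementary case of the
rigidity of \'etale algebras, for which see Lurie \cite[\S7.5]{HA}, and the fact
about Witt rings is classical. We include proofs of all three. Our contribution
is the retraction argument combining them, which we have not seen elsewhere.
\end{remIntr}

We know of two earlier routes to the theorem, both of which also rest on Morel's
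results. The proof in \cite{ALP} inverts $\eta$ in hermitian $K$-theory and uses
Ananyevskiy's computation \cite{An17} of the rational operations and
cooperations of the resulting spectrum to show that
$EM(W_\Q)\wedge EM(W_\Q)\cong EM(W_\Q)$. Bachmann \cite{Bac18} obtains the
theorem from a comparison of motivic and real \'etale homotopy theory, which
relies on transfers for homotopy modules, on Jacobson's theorem about powers of
the fundamental ideal and on Scheiderer's work on real \'etale cohomology.
Asok-Bachmann-Elmanto-Hopkins \cite{ABEH} prove an unstable version of that
comparison, again using transfers and semialgebraic geometry. The argument below
needs no hermitian $K$-theory, no transfers and no real algebraic geometry.

Bachmann's comparison gives more than the theorem: it also determines the odd
torsion, which we do not address. The $2$-primary $\eta$-inverted stems in
characteristic different from $2$ were computed by Bachmann-Hopkins \cite{BH},
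with the rational statement as an input. For general base schemes see
D\'eglise-Fasel-Jin-Khan \cite{DFJK}.

The proof of the theorem ends in \S\ref{sec:main}. As an application, in
\S\ref{sec:WittMot} we recover the equivalence of \cite{ALP} between
$\SH(k)^-_\Q$ and the category of rational Witt motives.

\section{Preliminaries}

We work with $\infty$-categories and write $[-,-]$ for homotopy classes of maps.
Let $\sP(k)$ be the category of presheaves of spectra on $\Sm/k$. A map in
$\sP(k)$ is a \emph{local equivalence} if it induces isomorphisms on Nisnevich
sheaves of homotopy groups, and a presheaf $A$ is \emph{Nisnevich local} if
$[-,A]$ takes local equivalences to bijections. The Nisnevich local,
$\A^1$-invariant presheaves form the full subcategory $\SH_{S^1}(k)$.

Point $\G_m$ by $1$ and put $\Omega_{\G_m}=\sHom(\G_m,-)$. We use the usual
description of motivic spectra as $\Omega_{\G_m}$-spectra (see
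\cite{Jar00,Rob15}):
\begin{equation}\label{eq:tower}
\SH(k)=\varprojlim\Bigl(\cdots\xrightarrow{\Omega_{\G_m}}\SH_{S^1}(k)
\xrightarrow{\Omega_{\G_m}}\SH_{S^1}(k)\Bigr).
\end{equation}
The $n$th term of $E\in\SH(k)$ is $E_n=\omega(\G_m^{\wedge n}\wedge E)$, where
$(\omega E)(U)$ is the spectrum of maps from $\Sigma^\infty_TU_+$ to $E$. The
functor $\omega\colon\SH(k)\to\sP(k)$ has a symmetric monoidal left adjoint, so
it takes $E_\infty$-rings to presheaves of $E_\infty$-rings.

\begin{definition}
For $E\in\SH(k)$, let $\pi^{\A^1}_n(E)_q$ be the Nisnevich sheafification of
\[
U\mapsto[S^n\wedge\G_m^{\wedge q}\wedge\Sigma^\infty_TU_+,E].
\]
These sheaves detect isomorphisms and commute with rationalization. Those with
$q=0$ are the homotopy sheaves of $\omega E$.
\end{definition}

\begin{definition}
Let $\rho\colon S^0\to\G_m$ be the pointed map given by $-1\in k^*$. Let
$\eta\colon\G_m\wedge\mS\to\mS$ be the stable class of the projection
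$\A^2-\{0\}\to\P^1$, and let $\tau\colon\mS\to\mS$ be the stable class of the
exchange of factors in $\P^1\wedge\P^1$. We write $\mS^\pm$ for the summand of
$\mS[1/2]$ on which $\tau=\pm1$, and $\SH(k)^-_\Q$ for the category of rational
motivic spectra on which $\tau=-1$.
\end{definition}

The category $\SH(k)^-_\Q$ is a symmetric monoidal localization of $\SH(k)$ with
unit $\mS^-_\Q$. Hence $\mS^-_\Q$ is an $E_\infty$-ring, and its unit map
$u\colon\mS\to\mS^-_\Q$ induces a bijection
\begin{equation}\label{eq:unit}
u^*\colon[\mS^-_\Q,\mS^-_\Q]\xrightarrow{\simeq}[\mS,\mS^-_\Q].
\end{equation}

Apart from the construction of $\SH(k)$, the only motivic input to the proof is
the following; see \cite[\S\S5.2, 6.1--6.4]{Mor04}, \cite{Mor05} and
\cite[Chapter~3, Theorem~6.40]{Mor12}. Parts (1) and (3) are reviewed in
\cite[\S2.4]{BH}.

\begin{theorem}[Morel]\label{thm:Morel}
Suppose that $k$ is perfect.
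\begin{enumerate}
\item Every $E\in\SH(k)$ has a truncation $p\colon E\to E_{\le0}$ for the
homotopy $t$-structure: $p$ is an isomorphism on $\pi^{\A^1}_n(-)_*$ for
$n\le0$, and $\pi^{\A^1}_n(E_{\le0})_*=0$ for $n>0$. Moreover,
$\pi^{\A^1}_n(\mS)_*=0$ for $n<0$.
\item In the graded ring $\oplus_q[\G_m^{\wedge q}\wedge\mS,\mS]$ one has
\[
\eta\rho=\rho\eta=\tau-1,\qquad \eta(1+\tau)=0,\qquad\rho(1+\tau)=0.
\]
\item There is an isomorphism of sheaves of graded rings
\[
\pi^{\A^1}_0(\mS[\eta^{-1}])_*\cong\uW[\eta,\eta^{-1}].
\]
Here $\uW$ is the unramified Witt sheaf; for connected $U\in\Sm/k$, the ring
$\uW(U)$ is a subring of the Witt ring $W(k(U))$.
\end{enumerate}
\end{theorem}

The relations (2) hold over every field, by base change from the prime field.
They show that $\eta$ vanishes on $\mS^+$ and is invertible on $\mS^-$, so that
$\mS^-=\mS[1/2,\eta^{-1}]$.

\begin{definition}
An object $E$ of $\SH(k)$ or of $\SH_{S^1}(k)$ is \emph{$\rho$-periodic} if
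$\rho^*\colon\Omega_{\G_m}E\to E$ is an isomorphism. Let
$\sL\subset\SH_{S^1}(k)$ be the full subcategory of $\rho$-periodic objects.
\end{definition}

\begin{lemma}[cf.\ \cite{Bac18}]\label{lem:periodic}
The functor $\omega$ restricts to an equivalence from the category of
$\rho$-periodic objects of $\SH(k)$ to $\sL$.
\end{lemma}

\begin{proof}
The functors $E\mapsto E_n$ jointly detect isomorphisms, and they commute with
$\sHom(X,-)$, naturally in the pointed space $X$. Thus $E$ is $\rho$-periodic if
and only if every $E_n$ lies in $\sL$. On $\sL$, the functor $\Omega_{\G_m}$ is
isomorphic to the identity by means of $\rho^*$. So by \eqref{eq:tower} the
$\rho$-periodic spectra form the limit of a tower of equivalences
$\cdots\to\sL\to\sL$, and $\omega$ is the projection to its last term.
\end{proof}

\section{Idempotents in rational ring spectra}

\begin{definition}
For a commutative $\Q$-algebra $R$, let $R^\spl\subset R$ be the $\Q$-linear
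span of the idempotents. We call $R$ \emph{split} if $R^\spl=R$.
\end{definition}

The subspace $R^\spl$ is a split subalgebra, and every homomorphism from a split
algebra to $R$ lands in it. Any $m$ idempotents generate a quotient of
$\Q^{2^m}$, so a split algebra is a filtered union of subalgebras of the form
$\Q^n$.

\begin{lemma}\label{lem:Witt}
The functor $R\mapsto R^\spl$ commutes with filtered colimits, and the stalks of
$\uW_\Q$ are split.
\end{lemma}

\begin{proof}
An element $x$ lies in $R^\spl$ if and only if $f(x)=0$ for some product
$f\in\Q[t]$ of distinct factors $t-\lambda$, $\lambda\in\Q$. Indeed, every
element of $\Q^n$ satisfies such an equation; conversely, the equation makes
$\Q[x]$ a quotient of $\Q[t]/(f)\cong\Q^{\deg f}$. This criterion proves the
first assertion and shows that subalgebras of split algebras are split.

The Witt ring of a field $F$ is additively generated by the forms
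$\langle a\rangle$, and $\langle a\rangle^2=1$, so $W(F)_\Q$ is split. Hence
$\uW(U)_\Q\subset W(k(U))_\Q$ is split for connected $U$. The stalks of $\uW_\Q$
are filtered colimits of such algebras.
\end{proof}

By a \emph{rational $E_\infty$-ring} we mean an $E_\infty$-ring whose homotopy
groups are $\Q$-vector spaces, or equivalently an $E_\infty$-algebra over $H\Q$.
It need not be connective. We write $\Map$ for the space of $E_\infty$-maps.

\begin{lemma}\label{lem:lift}
For a split algebra $R$ and a rational $E_\infty$-ring $C$, the map
\[
\Map(HR,C)\to\Hom_{\Q\text{-}\mathrm{alg}}(R,\pi_0C)
\]
is a homotopy equivalence, the target being discrete.
\end{lemma}

\begin{proof}
Both sides take filtered colimits in $R$ to homotopy limits, so we may assume
that $R=\Q^n=\Q[t]/(f)$ with $f=(t-1)\cdots(t-n)$.

Symmetric groups have no higher rational homology, so $H\Q[t]$ is the free
rational $E_\infty$-ring on one generator, that is,
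$\Map(H\Q[t],C)=\Omega^\infty C$. Since $f$ is not a zero divisor, $HR$ is the
pushout of
\[
H\Q\xleftarrow{\ s\mapsto0\ }H\Q[s]\xrightarrow{\ s\mapsto f\ }H\Q[t].
\]
Hence $\Map(HR,C)$ is the homotopy fiber over $0$ of
$f\colon\Omega^\infty C\to\Omega^\infty C$.

Let $x\in\pi_0C$ be a root of $f$ and let $i>0$. Homotopy classes of unpointed
maps $S^i\to\Omega^\infty C$ form the ring $C^0(S^i)=\pi_0C\oplus\pi_iC$, in
which $\pi_iC$ is an ideal of square zero. For $y\in\pi_iC$ we thus have
$f(x+y)=f'(x)y$, so $f$ acts on $\pi_i(\Omega^\infty C,x)$ as multiplication by
$f'(x)$. This element is a unit, since $f$ and $f'$ are coprime in $\Q[t]$.
Therefore $f$ maps the component of $x$ to the component of $0$ by an
equivalence. The homotopy fiber consists of one contractible component for each
root of $f$ in $\pi_0C$, as claimed.
\end{proof}

\begin{corollary}\label{cor:section}
Let $A$ be a presheaf of rational $E_\infty$-rings. There is a map
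$j\colon B\to A$ of presheaves of $E_\infty$-rings such that
$B(U)=H\bigl((\pi_0A(U))^\spl\bigr)$ and $j$ induces the inclusion on $\pi_0$.
\end{corollary}

\begin{proof}
Let $C$ be a rational $E_\infty$-ring. By Lemma~\ref{lem:lift}, the inclusion of
$(\pi_0C)^\spl$ lifts to a map $j_C\colon H((\pi_0C)^\spl)\to C$. For split $R$,
composition with $j_C$ is an equivalence
\[
\Map\bigl(HR,H((\pi_0C)^\spl)\bigr)\to\Map(HR,C),
\]
because the same lemma identifies both sides with $\Hom(R,\pi_0C)$. So the
inclusion of the full subcategory of all $HR$, with $R$ split, has a right
adjoint with counit $j_C$. The counit is a natural transformation of functors of
$\infty$-categories; applying it to $A$ gives $j$.
\end{proof}

\section{Homotopy sheaves of $\mS^-_\Q$}\label{sec:main}

Let $EM(W_\Q)\in\SH(k)$ denote the Eilenberg-MacLane spectrum of the homotopy
module $\uW_\Q[\eta,\eta^{-1}]$. For perfect $k$, Theorem~\ref{thm:Morel}
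identifies it with $(\mS^-_\Q)_{\le0}$.

\begin{theorem}\label{thm:Main}
Over any field $k$, the truncation map
\[
p\colon\mS[\eta^{-1}]_\Q=\mS^-_\Q\to EM(W_\Q)
\]
is invertible in $\SH(k)$.
\end{theorem}

\begin{proof}
Suppose first that $k$ has characteristic $\ell>0$. The ring $W(\F_\ell)$ is
killed by $4$, so $\uW_\Q=0$. By Theorem~\ref{thm:Morel}(3) the unit of the ring
spectrum $\mS^-_{\F_\ell}$ vanishes, so $\mS^-_k=0$ by base change. Both sides
are thus zero.

Now let $k$ have characteristic zero, and put $E=\mS^-_\Q$. On the homotopy
sheaves of $E$ we have $\eta\rho=\rho\eta=-2$, so $\rho$ acts bijectively on each
$\pi^{\A^1}_n(E)_*$. Hence $E$ and $E_{\le0}$ are $\rho$-periodic.

Apply Corollary~\ref{cor:section} to $\omega E$ and consider the composite
\[
B\xrightarrow{\ j\ }\omega E\xrightarrow{\ \omega(p)\ }\omega(E_{\le0}).
\]
Its source and target have homotopy sheaves only in degree zero. In that degree,
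Lemma~\ref{lem:Witt} shows that the map on a stalk is the inclusion
$R^\spl\subset R$, where $R$ is the corresponding stalk of
$\pi^{\A^1}_0(E)_0=\uW_\Q$, and that this inclusion is an equality. So the
composite is a local equivalence. As $\omega E$ is Nisnevich local, there is a
map $s\colon\omega(E_{\le0})\to\omega E$ with
\[
s\circ\omega(p)\circ j\simeq j.
\]
By Lemma~\ref{lem:periodic}, $s\simeq\omega(r)$ for some
$r\colon E_{\le0}\to E$.

The map $j$ sends $1\in\pi_0B(\Spec k)$ to the unit
$u\in\pi_0(\omega E)(\Spec k)=[\mS,E]$. Evaluating the last identity on $1$ gives
$r\circ p\circ u=u$, and \eqref{eq:unit} then gives $r\circ p=\id_E$. Thus $E$
is a retract of $E_{\le0}$. It follows that $\pi^{\A^1}_n(E)_*=0$ for $n>0$, so
$p$ is an isomorphism on all homotopy sheaves.
\end{proof}

\begin{theorem}[motivic Serre finiteness]\label{thm:Serre}
Over any field $k$, the sheaves $\pi^{\A^1}_n(\mS^-_k)_q$ are torsion for all
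$n\ne0$ and $q\in\Z$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:Main},
$\pi^{\A^1}_n(\mS^-_k)_q\otimes\Q=\pi^{\A^1}_n(EM(W_\Q))_q=0$.
\end{proof}

As in \cite{ALP}, one can add the known description of the plus part to obtain a
statement about the whole sphere.

\begin{corollary}
If $n\neq0$ and $q\ge0$, then $\pi^{\A^1}_n(\mS_k)_q$ is torsion.
\end{corollary}

\begin{proof}
The spectrum $\mS^+_\Q$ represents rational motivic cohomology
\cite[Theorem~16.2.13]{CD}. By Theorem~\ref{thm:Serre}, the sheaf
$\pi^{\A^1}_n(\mS_k)_q\otimes\Q$ is therefore associated to
$U\mapsto H^{-n-q}(U,\Q(-q))$. Motivic cohomology of smooth schemes vanishes in
negative weights, and in weight zero it is concentrated in degree zero.
\end{proof}

\begin{remark}
The proof of Theorem~\ref{thm:Main} does not apply to $\mS^+_\Q$, which can have
nonzero homotopy sheaves with $n>0$ and $q<0$. The step that fails is the
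passage from $s$ to $r$: on the plus part $\rho$ is zero, so
Lemma~\ref{lem:periodic} is not available.
\end{remark}

\section{The category of rational Witt motives}\label{sec:WittMot}

Let $D(k)$ be the derived category of Nisnevich sheaves of $\Q$-vector spaces on
$\Sm/k$, viewed as the category of rational Nisnevich local objects of $\sP(k)$.
The modules over $\uW_\Q$ in $D(k)$ form the derived category $D(\uW_\Q)$ of
sheaves of $\uW_\Q$-modules. For such a module $C$, multiplication by
$\eta[t]=\langle t\rangle-1\in\uW(\G_m)$, where $t$ is the coordinate on $\G_m$,
gives a map $\epsilon_C\colon C\to\Omega_{\G_m}C$.

\begin{definition}[{\cite[\S4]{ALP}}]
The category $DM_W(k)_\Q$ of \emph{rational Witt motives} is the full
subcategory of $D(\uW_\Q)$ on the $\A^1$-local $C$ for which $\epsilon_C$ is an
isomorphism. It is a localization of $D(\uW_\Q)$ and carries the induced tensor
product.
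\end{definition}

\begin{theorem}
The functor $\omega$ induces an equivalence of tensor triangulated categories
$\SH(k)^-_\Q\cong DM_W(k)_\Q$.
\end{theorem}

\begin{proof}
Both sides vanish in positive characteristic, so let $k$ have characteristic
zero. Setting $t=-1$ gives $\rho^*\circ\epsilon_C=\langle-1\rangle-1=-2$. Thus
$DM_W(k)_\Q$ consists of the modules whose underlying complex lies in $\sL$.

By Theorem~\ref{thm:Morel}(2), a rational motivic spectrum is $\rho$-periodic
exactly when it belongs to $\SH(k)^-_\Q$. So by Lemma~\ref{lem:periodic} the
functor $\omega\colon\SH(k)^-_\Q\to D(k)$ is fully faithful with image
$\sL\cap D(k)$. Its left adjoint $L$ is symmetric monoidal.
Theorem~\ref{thm:Main} identifies the ring $\omega(\mS^-_\Q)$ with $\uW_\Q$, so
$L(\uW_\Q)$ is the unit $\mS^-_\Q$. Passing to modules over these two rings, we
obtain an adjunction
\[
L\colon D(\uW_\Q)\rightleftarrows\SH(k)^-_\Q\colon\omega,
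\]
again with $L$ symmetric monoidal, whose unit and counit are the previous ones on
underlying objects. Hence this $\omega$ is fully faithful with image
$DM_W(k)_\Q$, and $L$ is the localization which defines the tensor product of
Witt motives.
\end{proof}

\begin{thebibliography}{ABEH25}

\bibitem[An17]{An17}
A.~Ananyevskiy,
\emph{Stable operations and cooperations in derived Witt theory with rational
coefficients}, Ann. K-Theory 2 (2017), 517--560.

\bibitem[ALP17]{ALP}
A.~Ananyevskiy, M.~Levine, I.~Panin,
\emph{Witt sheaves and the $\eta$-inverted sphere spectrum},
J. Topol. 10 (2017), 370--385; arXiv:1504.04860.

\bibitem[ABEH25]{ABEH}
A.~Asok, T.~Bachmann, E.~Elmanto, M.~J.~Hopkins,
\emph{Unstable motivic and real-\'etale homotopy theory}, arXiv:2501.15651.

\bibitem[Bac18]{Bac18}
T.~Bachmann,
\emph{Motivic and real \'etale stable homotopy theory},
Compos. Math. 154 (2018), 883--917; arXiv:1608.08855.

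\bibitem[BH20]{BH}
T.~Bachmann, M.~J.~Hopkins,
\emph{$\eta$-periodic motivic stable homotopy theory over fields},
arXiv:2005.06778.

\bibitem[CD19]{CD}
D.-C.~Cisinski, F.~D\'eglise,
\emph{Triangulated categories of mixed motives},
Springer Monographs in Mathematics, Springer, 2019.

\bibitem[DFJK21]{DFJK}
F.~D\'eglise, J.~Fasel, F.~Jin, A.~A.~Khan,
\emph{On the rational motivic homotopy category},
J. \'Ec. polytech. Math. 8 (2021), 533--583.

\bibitem[Jar00]{Jar00}
J.~F.~Jardine,
\emph{Motivic symmetric spectra}, Doc. Math. 5 (2000), 445--553.

\bibitem[Lur17]{HA}
J.~Lurie,
\emph{Higher Algebra}, 2017, available from the author's web page.

\bibitem[Mor04]{Mor04}
F.~Morel,
\emph{An introduction to $\A^1$-homotopy theory},
Contemporary developments in algebraic $K$-theory, ICTP Lect. Notes, 2004,
357--441.

\bibitem[Mor05]{Mor05}
F.~Morel,
\emph{The stable $\A^1$-connectivity theorems}, K-Theory 35 (2005), 1--68.

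\bibitem[Mor12]{Mor12}
F.~Morel,
\emph{$\A^1$-algebraic topology over a field},
Lecture Notes in Mathematics 2052, Springer, 2012.

\bibitem[Rob15]{Rob15}
M.~Robalo,
\emph{$K$-theory and the bridge from motives to noncommutative motives},
Adv. Math. 269 (2015), 399--550.

\bibitem[S51]{Serre}
J.-P.~Serre,
\emph{Homologie singuli\`ere des espaces fibr\'es. Applications},
Ann. of Math. (2) 54 (1951), 425--505.

\end{thebibliography}
\end{document}
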